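\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks = true}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tPic}{\widetilde{\mathrm{Pic}}}
\newcommand{\tDiv}{\widetilde{\mathrm{Div}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
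\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title{Adelic line bundles for geometric Beilinson--Bloch heights in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a smooth quasi-projective variety over an algebraically closed field $k$ of any characteristic, and let $X\to S$ be smooth and projective. We construct a height pairing
\[
CH^p_{\hom}(X/S)\times CH^q_{\hom}(X/S)\to \tPic(S/k)
\]
with values in the adelic line bundles of Yuan--Zhang, extending Song's pairing over $\CC$. Together with a boundary term, which vanishes if the local heights are rational, it computes Beilinson's $\ell$-adic height on every curve in $S$ through a suitable embedding $\Ql\to\CC$. The line bundles are integrable on a dense open subset. No conjecture is assumed. The Hodge--Riemann relations are replaced by a positivity theorem for local monodromy, which we deduce from Gabber's purity theorem.
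\end{abstract}

\tableofcontents

\section{Introduction}

Height pairings for homologically trivial cycles go back to Beilinson \cite{Bei} and Bloch \cite{Blo}. Over the function field of a curve, Beilinson's pairing exists unconditionally in every characteristic. It is a sum of local heights in $\Ql$, which are expected to be rational. Versions over bases of higher dimension are given in \cite{RS,Kah}.

For a family over a complex variety $S$, Song \cite[Theorem 1.4]{Son} constructed a pairing with values in the group $\tPic(S/\CC)$ of geometric adelic line bundles \cite{YZ}. He showed that its degree on a curve is Beilinson's height, provided that one of the cycles has an extension which is homologically trivial on the singular fibers. Nakayama's asymptotic formula \cite{Nak} has since removed this hypothesis. Both results rest on Hodge theory.

In this paper we construct the pairing over an algebraically closed field of any characteristic. We compute its degree on all curves, and we prove that it is integrable on a dense open subset.

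The difficulty lies at the boundary. Along an arc with orders of contact $t=(t_1,\dots,t_r)$ with a normal crossing divisor, the local height is a rational function of $t$ over $\Ql$. By Deligne's theorem, its denominator has no positive \emph{rational} zero. The polynomial $t_1^2-2t_2^2$ has this property too, and an adelic divisor requires continuity in all \emph{real} directions. Over $\CC$, Brosnan and Pearlstein \cite{BP} obtain continuity from the polarization of Hodge structures. We obtain it by applying Gabber's purity theorem to products of degenerations.

Throughout, $k$ is algebraically closed, $\ell$ is a prime invertible in $k$, varieties are integral and quasi-projective, and sheaves have coefficients in $\Ql$.

\subsection{Monodromy of pure sheaves}

Consider a pure lisse sheaf with unipotent monodromy along a normal crossing divisor. At a point of the divisor it gives a vector space $H$ with commuting monodromy logarithms $N_1,\dots,N_r$, which we call a \emph{monodromy datum}. In \S\ref{SecMonodromy} we attach to it a homogeneous polynomial $P_H\in\Ql[t_1,\dots,t_r]$, its \emph{volume polynomial}. For a family of abelian varieties, $P_H$ is proportional to the determinant of the monodromy pairing.

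\begin{theorem}\label{ThmPositive}
Given finitely many monodromy data over $k$, there is a field embedding $\iota:\Ql\to\CC$ such that $\re\iota(c)>0$ for every non-zero coefficient $c$ of their volume polynomials.
\end{theorem}

In \S\ref{SecJump} we deduce that the $\ell$-adic height jump becomes, under $\iota$, a Lipschitz function on the closed real orthant. Its real and imaginary parts are differences of concave Lipschitz functions.

\subsection{Beilinson--Bloch height}

Let $S$ be a smooth variety over $k$, let $\pi:X\to S$ be smooth and projective of relative dimension $n$, and let $p+q=n+1$. Write $CH^p_{\hom}(X/S)$ for the group of classes in $CH^p(X)$ whose $\ell$-adic class vanishes on the geometric fibers. Flatness is not required. Write $\tDiv(S/k)_b$ for the group of adelic divisors with trivial underlying divisor.

Let $Z,W$ be cycles representing such classes, with disjoint supports on the generic fiber. They define a divisor $\pi_*(Z\cdot W)$ on $S$. Let $U_{Z,W}\subset S$ be the dense open set over which $|Z|$ and $|W|$ are disjoint and meet the fibers properly. For every discretely valued point, or \emph{arc}, $\gamma$ of $U_{Z,W}$, we have Beilinson's local height $\langle Z,W\rangle_\gamma\in\Ql$. See \S\ref{SecAdelicPrelim} and \S\ref{SecHeightPrelim} for the definitions. Our main theorem is the following.

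\begin{theorem}\label{ThmMain}
There are a field embedding $\iota:\Ql\to\CC$ and a bilinear pairing
\begin{align*}
CH^p_{\hom}(X/S)\times CH^q_{\hom}(X/S)&\to\tPic(S/k)\times\tDiv(S/k)_b,\\
(Z,W)&\mapsto(\tilde L_{Z,W},\tilde B_{Z,W}),
\end{align*}
with the following properties.
\begin{enumerate}[(1)]
\item If $Z,W$ are generically disjoint, then $\tilde L_{Z,W}=\cO(\tilde E_{Z,W})$ for an adelic divisor $\tilde E_{Z,W}$ extending $\pi_*(Z\cdot W)$, and
\[
\iota\langle Z,W\rangle_\gamma=\ord_\gamma\tilde E_{Z,W}+\sqrt{-1}\,\ord_\gamma\tilde B_{Z,W}
\]
for every arc $\gamma$ in $U_{Z,W}$. Given $\iota$, this determines the pairing.

\item The same $\iota$ works for every base change $S'\to S$ with $S'$ smooth, and the pairing commutes with pull-back.

\item For every morphism $C\to S$ from a smooth curve, Beilinson's height over $k(C)$ satisfies
\[
\iota\langle Z|_C,W|_C\rangle_{k(C)}=\deg\tilde L_{Z,W}|_C+\sqrt{-1}\,\deg\tilde B_{Z,W}|_C.
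\]

\item There is a dense open subset $S^\circ\subset S$ on which all $\tilde L_{Z,W}$ and $\cO(\tilde B_{Z,W})$ are integrable. One can take $S^\circ=S$ if $\operatorname{char}k=0$ or $\dim S\leqslant2$.
\end{enumerate}
\end{theorem}

Since $\iota$ is injective, the pair $(\tilde L_{Z,W},\tilde B_{Z,W})$ determines the $\ell$-adic heights on all curves. Whenever the height on $C$ is rational, (3) reads
\[
\deg\tilde L_{Z,W}|_C=\langle Z|_C,W|_C\rangle_{k(C)}.
\]
This applies under Song's extension hypothesis, so \cite[Corollary 1.7]{Son} holds in every characteristic.

If the local heights on all curves are rational, then $\tilde B_{Z,W}=0$ and $\tilde L_{Z,W}$ does not depend on $\iota$, by Lemma \ref{LemUnique}. This is the case in characteristic zero, by comparison with Betti cohomology. Over $\CC$, the formula of \cite{Nak} and the characterization in \cite[Theorem 1.4]{Son} show that we recover Song's pairing, with signs normalized as in \cite[Theorem 1.6]{Son}.

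Taking the limit over the open subsets of $S$ gives the generic form of the theorem.

\begin{corollary}\label{CorGeneric}
Let $K$ be a finitely generated field over $k$, and let $X_\eta$ be a smooth projective $K$-variety of dimension $n$. The bundles $\tilde L_{Z,W}$ define a pairing
\[
CH^p_{\hom}(X_\eta)\times CH^q_{\hom}(X_\eta)\to\tPic(\Spec K/k)_{\mathrm{int}}
\]
with values in the integrable adelic line bundles.
\end{corollary}

We also obtain an analogue of Silverman's specialization theorem for cycles of any codimension over function fields of any characteristic (Corollary \ref{CorSpecial}).

We mention some related work. The height jump for complex abelian varieties is analyzed in \cite{BHJ}. Kato, Nakayama and Usui \cite{KNU} prove $\ell$-adic analogues of the $\mathrm{SL}(2)$-orbit theorems and apply them to the asymptotics of local heights. Over number fields, Gao and Zhang \cite[Conjecture 9.6]{GZ} conjecture a parametrization by nef adelic line bundles. They construct an integrable one for Gross--Schoen cycles, and Dong \cite{Don} proves that its geometric part is nef.

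Theorem \ref{ThmMain} stops short of the expected picture in three ways. We do not prove that the local heights are rational in positive characteristic, and this is the only reason for the presence of $\iota$ and $\tilde B_{Z,W}$. We do not prove nefness. We also do not treat number fields. Our proof rescales the factors of a product of degenerations independently, which is not possible over $\Z_p$.

\section{Monodromy of pure sheaves}\label{SecMonodromy}

\subsection{Preliminaries on local monodromy}

We fix a generator of $\Z_\ell(1)$ over $k$. Let $Y$ be a smooth variety, $D\subset Y$ a simple normal crossing divisor, and $\cH$ a lisse sheaf on $T=Y\setminus D$. For a closed point $x\in Y$, let $Y_x$ be the strict henselization at $x$.

We call $\cH$ \emph{pure of weight $w$} if $(Y,D,\cH)$ descends to a finitely generated subring of $k$ in such a way that the Frobenius eigenvalues at all closed points are Weil numbers of weight $w$. For instance, $R^if_*\Ql(j)$ is pure of weight $i-2j$ if $f$ is smooth and projective. We call $\cH$ \emph{unipotent along $D$} if $\pi_1(Y_x\setminus D)$ acts unipotently for every $x$.

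Assume both conditions, and let $D_1,\dots,D_r$ be the components through $x$. The group $\pi_1(Y_x\setminus D)$ acts on the fiber $H$ through a pro-$\ell$ group, hence through $\Z_\ell^r$ by Abhyankar's lemma. Let $N_1,\dots,N_r$ be the logarithms of the generators. We call $(H;N_1,\dots,N_r)$ a \emph{monodromy datum}. Put
\[
N(t)=\sum_it_iN_i,\qquad N^\nu=\prod_iN_i^{\nu_i},\qquad\one=(1,\dots,1),
\]
and write $\epsilon_1,\dots,\epsilon_r$ for the standard basis of $\Q^r$. Exterior powers and external tensor products of monodromy data are monodromy data.

We use the following standard facts on tame sheaves, see \cite[\S1.7]{Del}. The datum is constant along each stratum of $D$. If $x$ lies in the closure of a stratum cut out by the $D_i$ with $i\in J$, then the datum of that stratum is $(H;N_i,\,i\in J)$. The same holds in families, so a datum does not change when we spread it out and specialize to a finite field.

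After such a specialization, choose local equations $y_i$ of the $D_i$. Take the lift of Frobenius at $x$ which fixes a compatible system of $\ell$-power roots of the $y_i$. Let $H_m$ be the sum of its generalized eigenspaces of weight $w+m$. We call $H=\bigoplus H_m$ a \emph{weight grading}. Since $N_i:H\to H(-1)$ commutes with Frobenius, we have $N_iH_m\subset H_{m-2}$.

Let $a_1,\dots,a_s\in\Q^r_{\geqslant0}$. Put $M_j=N(a_j)$ and $M_I=\prod_{j\in I}M_j$. Following \cite{CKS,KK}, consider the complex
\begin{equation}\label{EqComplex}
B^j=\bigoplus_{I\subset\{1,\dots,s\},\ |I|=j}M_IH,
\end{equation}
whose differential is the alternating sum of the maps $M_i:M_IH\to M_{I\cup\{i\}}H$. It is the direct sum of the subcomplexes $B_m^\bullet=\bigoplus_IM_IH_m$.

\begin{lemma}[Deligne, Gabber]\label{LemWeights}
A weight grading has the following properties.
\begin{enumerate}[(a)]
\item For $t\in\Q^r_{>0}$ and $m\geqslant0$, the map $N(t)^m:H_m\to H_{-m}$ is bijective. Thus $H_{\leqslant\bullet}$ is the monodromy filtration of $N(t)$, and it does not depend on the choices made.
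\item If $a_1+\dots+a_s\in\Q^r_{>0}$, then $H^j(B_m^\bullet)=0$ for $m>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over a finite field, and we may assume that $t$ and the $a_j$ are integral. For (a), restrict to a curve through $x$ on which $y_i$ has order $t_i$, and apply \cite[Th\'eor\`eme 1.8.4]{Del}.

For (b), shrink $Y$ so that $(y_i):Y\to\mathbb A^r$ is smooth. Pull it back along the map $\mathbb A^s\to\mathbb A^r$ given by $y_i=\prod_ju_j^{a_{j,i}}$. We get a smooth variety with the normal crossing divisor $u_1\cdots u_s=0$. Let $\jmath$ be the inclusion of its complement. The datum of $\cH$ at $(x,0)$ is $(H;M_1,\dots,M_s)$, with the same weight grading.

The stalk of $\jmath_{!*}\cH$ at $(x,0)$, with $\cH$ placed in degree zero, is computed by the complex with terms $B^j(-j)$. This is the formula of \cite{CKS,KK}, and we recall why it holds $\ell$-adically and compatibly with Frobenius. Restriction to $u_j=0$ is computed by the canonical map from unipotent nearby cycles $\psi_j$ to vanishing cycles $\phi_j$ \cite{Bei2}. So the stalk is the total complex of the cube of the functors $\prod_{j\in I}\phi_j\prod_{j\notin I}\psi_j$. These functors are exact on perverse sheaves, and they send $\jmath_!\cH\to R\jmath_*\cH$ to $M_I:H\to H(-|I|)$. Hence they send the image $\jmath_{!*}\cH$ to $M_IH(-|I|)$.

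By Gabber's theorem \cite[Corollaire 5.3.2]{BBD}, $\jmath_{!*}\cH$ is pure. So the $j$-th cohomology of its stalk has weights at most $w+j$. As $M_IH_m(-|I|)$ has weight $w+m$, this proves (b).
\end{proof}

We say that a datum has a \emph{simple top of degree $d$} if $H_d$ is a line and $H_m=0$ for $m>d$. In this case every product of $d$ operators $N(a)$ lies in the line $\mathrm{Hom}(H/H_{<d},H_{-d})$, and $N(\one)^d\neq0$.

Let $H$ be any datum, and put $b=\dim H_{>0}$. Then $\bigwedge^bH$ has a simple top of degree $d=\sum_{m>0}m\dim H_m$. Its top line is $\bigwedge^bH_{>0}$ and its bottom line is $\bigwedge^bH_{<0}$.

\begin{definition}
The volume polynomial $P_H$ is defined by
\[
N(t)^d=P_H(t)\,N(\one)^d\qquad\text{on }\textstyle\bigwedge^bH.
\]
Given $\iota:\Ql\to\CC$, a non-zero polynomial over $\Ql$ is $\iota$-positive if, after multiplication by a non-zero scalar, all its non-zero coefficients $c$ satisfy $\re\iota(c)>0$.
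\end{definition}

\subsection{A vanishing criterion}

The next result says that a product of operators $N(a)$ with $a\geqslant0$ kills the top line only for a combinatorial reason. It is modeled on the Hall--Rado criteria for products of nef classes, as in \cite{HX}.

\begin{proposition}\label{PropHall}
Let $H$ have a simple top $H_d=\Ql v$. Let $a_1,\dots,a_s\in\Q^r_{\geqslant0}$ satisfy $N(a_1)\cdots N(a_s)v=0$. Then there is a non-empty $I\subset\{1,\dots,s\}$ such that $v$ is killed by every monomial of degree $|I|$ in the operators $N_i$ with $i\in\bigcup_{j\in I}\supp a_j$.
\end{proposition}

\begin{proof}
Passing to a minimal subset, we may assume that $M_Iv\neq0$ for every proper subset $I$. We prove the claim for the full set. Put $J=\bigcup_j\supp a_j$. If $J$ is empty, there is nothing to prove.

The complex $B^\bullet_d$ has the basis $M_Iv$, with $I$ running over the proper subsets. It is therefore the augmented cochain complex of the boundary of an $(s-1)$-simplex, and $H^{s-1}(B_d^\bullet)\neq0$.

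Now $(H;N_i,\,i\in J)$ is also a monodromy datum. Let $H=\bigoplus H'_m$ be a weight grading for it, and put $F_m=H'_{\leqslant m}$. By Lemma \ref{LemWeights}(a), $F_\bullet$ is the monodromy filtration of $N_J=\sum_{i\in J}N_i$. Since $N_J$ is homogeneous for the original grading, each $F_m$ is a graded subspace for the original grading.

Apply Lemma \ref{LemWeights}(b) to the second datum. It shows that every class in $H^{s-1}(B^\bullet)$ comes from the subcomplex $\bigoplus_IM_IF_{s-1}$. This subcomplex is graded for the original grading, so its part $\bigoplus_IM_I(F_{s-1}\cap H_d)$ cannot vanish. Hence $v\in F_{s-1}$.

Let $N^\nu$ be a monomial of degree $s$ in the $N_i$ with $i\in J$. Then $N^\nu v$ lies in $F_{-s-1}\cap H_{d-2s}$. By Lemma \ref{LemWeights}(a),
\[
F_{-s-1}\subset N_J^{s+1}H\subset H_{\leqslant d-2s-2}.
\]
Therefore $N^\nu v=0$.
\end{proof}

For a datum with a simple top of degree $d$, write $[a_1,\dots,a_d]$ for the operator $N(a_1)\cdots N(a_d)$. Here and below all $a_j$ lie in $\Q^r_{\geqslant0}$.

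\begin{corollary}\label{CorNoCancel}
If $[a_1,\dots,a_d]\neq0$ and $\supp a_j\subset\supp b_j$ for all $j$, then $[b_1,\dots,b_d]\neq0$.
\end{corollary}

\begin{proof}
Otherwise, let $I$ be given by Proposition \ref{PropHall} for the $b_j$. Every monomial in the expansion of $\prod_{j\in I}N(a_j)$ kills $v$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{ThmPositive}}

We now turn non-vanishing into positivity. The idea of deducing a sign from hard Lefschetz goes back to Bloch and Gieseker \cite{BG}. Here the numbers are not known to be real, so the embedding has to be constructed as well.

Let $\Sigma\subset\Ql^\times$ be the set of all quotients
\[
\frac{[a_1,\dots,a_{d-1},b]}{[a_1,\dots,a_{d-1},c]}
\]
with non-zero numerator and denominator. They are taken over all monodromy data over $k$ with a simple top of degree $d\geqslant1$, and over all non-negative rational vectors.

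\begin{lemma}\label{LemSemifield}
If $\sigma,\sigma'\in\Sigma$, then $\sigma/\sigma'\in\Sigma$ and $\sigma+\sigma'\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the quotient displayed above, for a datum $H$. Let $\sigma'$ come in the same way from $H',a'_j,b',c'$. The external product $H\otimes H'$ has a simple top of degree $d+d'$. On it consider
\[
\Lambda(u,u')=[(a_1,0),\dots,(a_{d-1},0),(0,a'_1),\dots,(0,a'_{d'-1}),(c,c'),(u,u')].
\]
A product of $d+1$ of the $N_i$ vanishes on $H$, and similarly for $H'$. With $a=(a_1,\dots,a_{d-1})$ and $a'=(a'_1,\dots,a'_{d'-1})$, this gives
\[
\Lambda(u,u')=[a,u]\otimes[a',c']+[a,c]\otimes[a',u'].
\]
Dividing by $\Lambda(c,0)$, the values of $\Lambda$ at $(b,0)$, $(0,b')$ and $(b,b')$ become $\sigma$, $\sigma'$ and $\sigma+\sigma'$. The first two are non-zero, so $\sigma/\sigma'\in\Sigma$. The third is non-zero by Corollary \ref{CorNoCancel}, so $\sigma+\sigma'\in\Sigma$.
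\end{proof}

The following lemma is close to results of Einsiedler--Tuncel \cite{ET} on positive polynomials in ideals, and of Nisse--Sottile \cite{NS} on coamoebas. We give a direct proof. It uses the representation theorem of Krivine and Kadison--Dubois \cite[Theorem 5.4.4]{Mar}, in the following form. Let $R$ be a commutative $\Q$-algebra, and let $R_+\supset\Q_{\geqslant0}$ be a subset closed under sums and products. If $R=\Z+R_+$ and $-1\notin R_+$, then some ring homomorphism $R\to\R$ is non-negative on $R_+$.

\begin{lemma}\label{LemPhase}
Let $\Sigma\subset\Ql^\times$ be a subgroup which is closed under addition, and let $c_1,\dots,c_s\in\Sigma$. There is an embedding $\iota:\Ql\to\CC$ with $\re\iota(c_j)>0$ for all $j$.
\end{lemma}

\begin{proof}
Put $K=\Q(c_1,\dots,c_s)$ and replace $\Sigma$ by $\Sigma\cap K$. It contains $\Q_{>0}$. Let $\Sigma_0$ be the set of $\sigma\in\Sigma$ such that $m-\sigma\in\Sigma$ for some positive integer $m$. It is closed under sums. It is closed under products because
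\[
mm'-\sigma\sigma'=(m-\sigma)m'+\sigma(m'-\sigma').
\]
The representation theorem applies to $R=\Sigma_0-\Sigma_0$ and $R_+=\Sigma_0\cup\{0\}$. Extend the resulting homomorphism to a place $\varphi:K\to\CC\cup\{\infty\}$. For $\sigma\in\Sigma$, both $1/(1+\sigma)$ and $\sigma/(1+\sigma)$ lie in $\Sigma_0$. Hence
\begin{equation}\label{EqPlace}
\varphi(\Sigma)\subset[0,\infty].
\end{equation}

Choose a smooth projective model $M$ of $K$ over $\Q$ on which the union of the divisors of the $c_j$ has simple normal crossings. The place defines a point $z\in M(\CC)$. Let $y_1,\dots,y_e$ be equations of the components through $z$. Write $c_j=u_jy^{m_j}$, with $m_j\in\Z^e$ and $u_j$ a unit at $z$.

Suppose that $\sum\nu_jm_j=0$ for some integers $\nu_j$. Then $\prod u_j(z)^{\nu_j}=\varphi(\prod c_j^{\nu_j})$ is positive by (\ref{EqPlace}). So $m_j\mapsto u_j(z)/|u_j(z)|$ defines a unitary character of a subgroup of $\Z^e$. Extend it to a character $m\mapsto\zeta^m$ of $\Z^e$, with $|\zeta_i|=1$. At points close to $z$ with $y_i\in\zeta_i^{-1}\R_{>0}$, every $c_j$ has argument close to zero.

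Thus the open subset of $M(\CC)$ where all $\re c_j$ are positive is not empty. By Baire's theorem it contains a point lying on no proper closed subscheme of $M$. Such a point is an embedding $K\to\CC$. It extends to $\Ql$, since $\Ql$ and $\CC$ have the same transcendence degree over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPositive}]
If $d=0$, then $P_H=1$, so assume $d\geqslant1$. Up to a positive integer, a non-zero coefficient of $P_H$ is a quotient
\[
[\epsilon_{i_1},\dots,\epsilon_{i_d}]/[\one,\dots,\one]
\]
for the datum $\bigwedge^bH$. Replace the entries of the numerator by $\one$, one at a time. All intermediate operators are non-zero by Corollary \ref{CorNoCancel}. So the quotient is a product of elements of $\Sigma$. The theorem now follows from Lemmas \ref{LemSemifield} and \ref{LemPhase}.
\end{proof}

\section{The height jump}\label{SecJump}

\subsection{Definition}

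Let $\cH$ be pure of weight $-1$ and unipotent along $D$. Suppose we are given extensions of lisse sheaves
\begin{equation}\label{EqExt}
0\to\cH\to\cE\to\Ql\to0,\qquad0\to\Ql(1)\to\cE'\to\cH\to0,
\end{equation}
which descend with $\cH$ to a finitely generated subring of $k$. They are unipotent along $D$. Let $E,E'$ be their fibers at $x$. Frobenius grades $E$ and $E'$ compatibly with $H$, with $\Ql$ in degree $1$ and $\Ql(1)$ in degree $-1$.

Choose graded splittings $E=\Ql e\oplus H$ and $E'=H\oplus\Ql$. Put $\alpha_i=N_ie\in H_{-1}$. Let $\beta_i:H\to\Ql$ be the off-diagonal part of $N_i$ on $E'$. It vanishes on $H_m$ for $m\neq1$. Since the $N_i$ commute,
\begin{equation}\label{EqCocycle}
N_i\alpha_j=N_j\alpha_i,\qquad\beta_iN_j=\beta_jN_i.
\end{equation}
Write $\alpha(t)=\sum t_i\alpha_i$ and $\beta(t)=\sum t_i\beta_i$, and consider the equations
\begin{equation}\label{EqSolve}
N(t)\xi=\alpha(t),\qquad\eta N(t)=\beta(t)\qquad(\xi\in H,\ \eta\in H^\vee).
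\end{equation}

For $t\in\Q^r_{>0}$, Lemma \ref{LemWeights}(a) gives unique solutions $\xi(t)\in H_1$ and $\eta(t)\in(H_{-1})^\vee$. They are rational functions of $t$, homogeneous of degree zero. Solvability of (\ref{EqSolve}) means that $E$ and $E'$ split as $N(t)$-modules. Applying this on the stratum given by $\supp t$, we see that (\ref{EqSolve}) is solvable for every $t\in\Q^r_{\geqslant0}$. For such $t$ put
\[
\mu(t)=-\beta(t)\xi=-\eta\,\alpha(t).
\]
The two expressions show that $\mu(t)$ depends on neither $\xi$ nor $\eta$. A change of the splittings, graded or not, changes $\mu$ by a linear function.

\begin{definition}
The height jump is the function
\[
\Phi(t)=\mu(t)-\sum_it_i\mu(\epsilon_i),\qquad t\in\Q^r_{\geqslant0}.
\]
\end{definition}

Up to sign, this is the $\ell$-adic form of the asymptotic height pairing of \cite{BP}. It does not depend on the splittings. Hence it is constant along strata, and its restriction to a face of the orthant is the height jump of the corresponding stratum.

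Define
\[
\chi(t)=\sum_{i<j}\frac{t_it_j}{t_i+t_j},
\]
where a term is zero if $t_i=t_j=0$. This function is concave and Lipschitz on $\R^r_{\geqslant0}$, and it is compatible with restriction to faces.

\begin{theorem}\label{ThmJump}
Suppose that $P_H$ is $\iota$-positive. Then $\iota\Phi$ extends to a Lipschitz function on $\R^r_{\geqslant0}$, homogeneous of degree one. For $c$ large, the functions $\re\iota\Phi+c\chi$ and $\im\iota\Phi+c\chi$ are concave.
\end{theorem}

\subsection{Proof of Theorem \ref{ThmJump}}

Write $P=P_H$, and let $\supp P$ be the set of exponents occurring in $P$. Let $v$ generate $\bigwedge^bH_{>0}$. An exponent $\nu$ of degree $d$ lies in $\supp P$ if and only if $N^\nu v\neq0$.

\begin{lemma}\label{LemNumerator}
The functions $P(t)\xi(t)$ and $P(t)\eta(t)$ are polynomials, and all their exponents lie in $\supp P$.
\end{lemma}

\begin{proof}
Let $t\in\Q^r_{\geqslant0}$. Taking the component of degree one of a solution of (\ref{EqSolve}), we find $\xi\in H_1$ with $N(t)(e-\xi)=0$. Since $\xi\wedge v=0$, in $\bigwedge^{b+1}E$ we have
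\begin{equation}\label{EqWedge}
N(t)^m(e\wedge v)=(e-\xi)\wedge N(t)^mv\qquad(m\geqslant0).
\end{equation}

Suppose that $N^\nu v=0$. By Proposition \ref{PropHall}, there are a set $J$ and an integer $m$ such that all monomials of degree $m$ in $(N_i)_{i\in J}$ kill $v$, and one of them divides $N^\nu$. By (\ref{EqWedge}), $N(t)^m$ kills $e\wedge v$ for all $t\in\Q^J_{\geqslant0}$. These $t$ are Zariski dense in $\Ql^J$, so the same monomials kill $e\wedge v$. Hence $N^\nu(e\wedge v)=0$.

Thus all exponents of the polynomial $N(t)^d(e\wedge v)$ lie in $\supp P$. By (\ref{EqWedge}), it equals $P(t)(e-\xi(t))\wedge v^-$, where $v^-=N(\one)^dv$ generates $\bigwedge^bH_{<0}$. The wedge product with $v^-$ is injective on $\Ql e\oplus H_1$. This proves the claim for $\xi$.

For $\eta$, apply the same argument to the dual of $\cE'$, twisted by $\Ql(1)$. The sheaf $\cH^\vee(1)$ has the same volume polynomial, as one sees by transposing its definition.
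\end{proof}

\begin{lemma}\label{LemGreedy}
There is $\nu^*\in\supp P$ such that
\[
\nu^*_1+\dots+\nu^*_j\geqslant\nu_1+\dots+\nu_j
\]
for all $\nu\in\supp P$ and all $j$.
\end{lemma}

\begin{proof}
Let $d_j$ be the maximum of $\nu_1+\dots+\nu_j$ on $\supp P$, so that $d_0=0$ and $d_r=d$. We claim that
\[
\prod_{j=1}^r(N_1+\dots+N_j)^{d_j-d_{j-1}}v\neq0.
\]
Otherwise Proposition \ref{PropHall} selects a set of $m$ factors. Let $j$ be the largest index among them. Then $m\leqslant d_j$, and all monomials of degree $m$ in $N_1,\dots,N_j$ kill $v$. This contradicts the definition of $d_j$. So some monomial $N^{\nu^*}$ in the expansion of the product does not kill $v$. It has degree at least $d_j$ in $N_1,\dots,N_j$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmJump}]
We extend scalars by $\iota$ and omit it from the notation. It suffices to treat $\mu$ in place of $\Phi$.

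\emph{Continuity.} By Lemma \ref{LemNumerator} and $\iota$-positivity, each coordinate of $\xi(t)$ or $\eta(t)$ has the form
\begin{equation}\label{EqQuotient}
\frac{\sum_{\nu\in\supp P}c'_\nu t^\nu}{\sum_{\nu\in\supp P}c_\nu t^\nu},\qquad\re c_\nu>0.
\end{equation}
So $\xi$ and $\eta$ are smooth and bounded on $\R^r_{>0}$. Differentiating $\mu=-\beta(t)N(t)^{-1}\alpha(t)$ gives
\begin{equation}\label{EqGradient}
\partial_i\mu=\eta(t)N_i\xi(t)-\beta_i\xi(t)-\eta(t)\alpha_i.
\end{equation}
Hence $\mu$ is Lipschitz on $\R^r_{>0}$, and it extends to the closed orthant.

Let $t$ be a rational point of the boundary. Choose interior points $t_m\to t$ such that $\xi(t_m)$ converges. The limit $\xi$ solves $N(t)\xi=\alpha(t)$, and $\mu(t_m)\to-\beta(t)\xi$. So the extension takes the value $\mu(t)$ defined above.

\emph{Concavity.} We bound the Hessian $Q$ of $\mu$ on the sector $t_1\geqslant\dots\geqslant t_r>0$. The other sectors are obtained by renumbering. Put $\rho_j=t_{j+1}/t_j\in(0,1]$.

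By Lemma \ref{LemGreedy}, each $t^{\nu-\nu^*}$ with $\nu\in\supp P$ is a monomial in $\rho$ with non-negative exponents. Divide both terms of (\ref{EqQuotient}) by $t^{\nu^*}$. We get a quotient of polynomials in $\rho$, and on $[0,1]^{r-1}$ the denominator has real part at least $\re c_{\nu^*}$. By (\ref{EqGradient}), $\partial_i\mu=g_i(\rho)$ for a function $g_i$ which is smooth on the closed cube.

At the point $t$, use the tangent basis
\[
\theta_j=(0,\dots,0,t_{j+1},\dots,t_r),\qquad0\leqslant j<r.
\]
By homogeneity, $\theta_0$ lies in the kernel of $Q$. For $j\geqslant1$, the derivative along $\theta_j$ acts on functions of $\rho$ as $\rho_j\partial/\partial\rho_j$. So for $j,m\geqslant1$,
\[
|Q(\theta_j,\theta_m)|=\Big|\sum_{i>m}t_i\rho_j\frac{\partial g_i}{\partial\rho_j}\Big|\leqslant c_1\rho_jt_{m+1},
\]
with $c_1$ independent of $t$. By symmetry it is also at most $c_1\rho_mt_{j+1}$. Take the geometric mean of the two bounds. For $\theta=\sum u_j\theta_j$ we obtain
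\begin{equation}\label{EqHessian}
|Q(\theta,\theta)|\leqslant rc_1\sum_{j\geqslant1}\rho_jt_{j+1}u_j^2.
\end{equation}

On the other hand, the second derivative of $t_jt_{j+1}/(t_j+t_{j+1})$ along $\theta$ is
\[
-\frac{2t_j^2t_{j+1}^2}{(t_j+t_{j+1})^3}\,u_j^2\leqslant-\frac14\rho_jt_{j+1}u_j^2.
\]
The other terms of $\chi$ are concave. By (\ref{EqHessian}), the Hessians of $\re\mu+c\chi$ and $\im\mu+c\chi$ are negative semi-definite on the sector for $c\geqslant4rc_1$. There are finitely many sectors, and concavity on the closed orthant follows by continuity.
\end{proof}

\section{Adelic divisors}

\subsection{Preliminaries on adelic divisors}\label{SecAdelicPrelim}

Let $T$ be a variety, and let $T^{\an}$ be its Berkovich space for the trivial norm on $k$. An adelic divisor on $T$ is a limit, in the boundary topology, of $\Q$-divisors on projective models which all restrict to one Cartier divisor on $T$ \cite[\S2]{YZ}. An adelic line bundle is \emph{strongly nef} if it is a limit of nef models. It is \emph{integrable} if it is a difference of two strongly nef ones.

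We use Song's theorem \cite[Theorem 1.2]{Son}: taking Green functions identifies $\tDiv(T/k)_b$ with the space of continuous functions $g$ on $T^{\an}$ which are \emph{equivariant}, meaning that $g(|\cdot|^a)=a\,g(|\cdot|)$ for $a>0$.

An \emph{arc} in $T$ is a $k$-morphism $\gamma:\Spec F\to T$, where $F$ is a strictly henselian discretely valued field whose valuation is trivial on $k$. It defines a point of $T^{\an}$, with norm $\exp(-\ord)$. We write $\ord_\gamma\tilde E$ for the value at this point of the Green function of an adelic divisor $\tilde E$. For a model divisor it is the usual order of vanishing. A prime divisor on a normal model of $T$ defines an arc. So does a point of the compactification of a smooth curve mapping to $T$.

\begin{lemma}\label{LemUnique}
Let $U\subset T$ be a dense open subset.
\begin{enumerate}[(a)]
\item A continuous equivariant function on $T^{\an}$ which vanishes on all arcs coming from curves in $U$ is zero.
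\item If $T$ is normal, an adelic divisor on $T$ is determined by its orders along the arcs in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma 4.11]{Son}, an element of $\tDiv(U/k)_b$ is zero if its pull-back to every curve is zero. So the function in (a) vanishes on $U^{\an}$, which is dense in $T^{\an}$. For (b), the arcs given by the prime divisors of $T$ determine the underlying divisor, and then (a) applies.
\end{proof}

\subsection{Criteria for integrability}

Let $Y$ be smooth and projective, let $D=\sum_{i=1}^sD_i$ be a simple normal crossing divisor, and put $T=Y\setminus D$. Assume that each intersection $D_I=\bigcap_{i\in I}D_i$ is connected or empty. This can be arranged by blowing up strata. The Green functions of the $D_i$ give a continuous equivariant map
\[
\trop:T^{\an}\to\Delta=\bigcup_{D_I\neq\emptyset}\R^I_{\geqslant0}\subset\R^s.
\]
Let $\varphi:\Delta\to\R$ be continuous and homogeneous of degree one. Then $\varphi\circ\trop$ is the Green function of an element $\tilde D_\varphi\in\tDiv(T/k)_b$. The following lemma is in the spirit of the relation between concave functions and nef toroidal $b$-divisors in \cite{BB}.

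\begin{lemma}\label{LemConcave}
If $\varphi$ is concave and Lipschitz on each cone, then $\cO(\tilde D_\varphi)$ is integrable.
\end{lemma}

\begin{proof}
Adding a multiple of $D$, we may assume that there is an integer $c$ with
\[
0\leqslant\varphi(t+u\epsilon_i)-\varphi(t)\leqslant cu
\]
whenever $u\geqslant0$ and $t,\,t+u\epsilon_i\in\Delta$. For $j\geqslant1$, let $\Pi_j$ be the set of $m\in\frac1j\Z^s\cap[0,c]^s$ such that $\langle m,\cdot\rangle\geqslant\varphi$ on $\Delta$. Put $\varphi_j=\min_{m\in\Pi_j}\langle m,\cdot\rangle$.

Let $t\in\Delta$ have support $I$. By concavity and homogeneity, there is $m\in[0,c]^I$ with $\langle m,\cdot\rangle\geqslant\varphi$ on $\R^I_{\geqslant0}$ and with equality at $t$. Put $m_i=c$ for $i\notin I$. For $t'\in\Delta$, with projection $t'_I$ to $\R^I$, we have
\[
\varphi(t')\leqslant\varphi(t'_I)+c\sum_{i\notin I}t'_i\leqslant\langle m,t'\rangle.
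\]
Rounding $m$ up gives an element of $\Pi_j$. Hence $0\leqslant\varphi_j-\varphi\leqslant\frac1j\sum t_i$.

Let $Y_j\to Y$ be the blow-up of the ideal $\sum_{m\in\Pi_j}\cO(-\sum jm_iD_i)$, with exceptional divisor $F_j$. The Green function of $F_j/j$ is $\varphi_j\circ\trop$. So $F_j/j$ converges to $\tilde D_\varphi$.

Choose an ample divisor $A$ on $Y$ such that $A-\sum m_iD_i$ is nef for all $m\in[0,c]^s$. On $Y_j$, the line bundle $\cO(jA-F_j)$ is a quotient of the direct sum of the nef line bundles $\cO(jA-\sum jm_iD_i)$, so it is nef. Thus $\cO(A-\tilde D_\varphi)$ is strongly nef.
\end{proof}

\begin{lemma}\label{LemNorm}
Let $f:T\to S$ be a finite flat morphism of smooth varieties, and let $\tilde L\in\tPic(S/k)$. If $f^*\tilde L$ is integrable, then so is $\tilde L$.
\end{lemma}

\begin{proof}
By flattening, $f$ extends to finite flat maps between cofinal systems of projective models. The norm along these maps preserves nefness and effectivity, and sends $f^*E$ to $(\deg f)E$. So it is continuous for the boundary topology, and it extends to a map $\tPic(T/k)\to\tPic(S/k)$ preserving strong nefness. Hence $(\deg f)\tilde L=\tilde A_1-\tilde A_2$ with $\tilde A_1,\tilde A_2$ strongly nef. A positive multiple of $\tilde L+\tilde A_2$ is then strongly nef, and therefore so is $\tilde L+\tilde A_2$.
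\end{proof}

\section{Beilinson--Bloch height}

\subsection{Preliminaries}\label{SecHeightPrelim}

Let $\pi:X\to S$ be as in Theorem \ref{ThmMain}, and put $\cH=R^{2p-1}\pi_*\Ql(p)$. This sheaf is pure of weight $-1$, and $R^{2q-1}\pi_*\Ql(q)=\cH^\vee(1)$. The Abel--Jacobi classes of $Z$ and $W$ lie in $H^1(S,\cH)$ and $H^1(S,\cH^\vee(1))$. They give extensions $\cE,\cE'$ on $S$ as in (\ref{EqExt}). These descend to a finitely generated ring, because the cycles do.

Every point of $S$ lies in $U_{Z,W}$ for suitable representatives of the two classes. It is enough to check this for a closed point $s$. By the moving lemma, we choose $Z$ meeting $X_s$ properly, and then $W$ meeting $X_s$ and $|Z|\cap X_s$ properly.

Let $\gamma:\Spec F\to U_{Z,W}$ be an arc. The extension $\gamma^*\cE$ splits. Indeed, this can be checked after a finite extension of $F$, where it follows from (\ref{EqSolve}) on an alteration as in \S\ref{SecFormula}. So the class of $Z$ vanishes in $H^{2p}(X_F,\Ql(p))$, and there is a class
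\[
\omega\in H^{2p-1}(X_F\setminus|Z|,\Ql(p))
\]
whose residue is the class of $Z$ with supports. Beilinson's local height \cite[\S2]{Bei} is
\[
\langle Z,W\rangle_\gamma=\pi_*(\omega\cup[W])\in H^1(F,\Ql(1))=\Ql.
\]
It is bilinear and symmetric, and it is multiplied by the ramification index when $F$ is extended. Over the function field of a curve, the global height is the sum of the local heights. We need three further standard properties.

\begin{enumerate}[(H1)]
\item \emph{Good reduction.} If $\gamma$ extends to $\Spec\cO_F\to S$, then
\[
\langle Z,W\rangle_\gamma=\ord_\gamma\pi_*(Z\cdot W).
\]
Indeed, by proper base change $\omega$ can be chosen on $X_{\cO_F}\setminus|Z|$, and one takes residues.

\item \emph{Rational equivalence.} If $Z',W'$ are other generically disjoint representatives, there is $h\in k(S)^\times$ such that
\[
\langle Z',W'\rangle_\gamma=\langle Z,W\rangle_\gamma+\ord_\gamma h
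\]
for all arcs in a dense open subset; compare \cite{Blo2}. By moving and symmetry, it suffices to treat the height of a rationally trivial cycle $Z$. Then $\omega$ comes from $CH^p(X_\eta\setminus|Z|,1)$, and its push-forward along $W$ comes from $CH^1(k(S),1)=k(S)^\times$.

\item \emph{The biextension.} On $U_{Z,W}$ there is a lisse sheaf $\cV\supset\cE'$ with $\cV/\Ql(1)=\cE$, inducing the identity on $\cH$. It is obtained from the cohomology in degree $2p-1$ of the pair $(X\setminus|Z|,|W|)$ over $U_{Z,W}$, by pulling back along the class of $Z$ and pushing out along the trace of $W$. Let $e$ be a vector in $\gamma^*\cV$ which lifts $1\in\Ql$ and is invariant modulo $\Ql(1)$. Then the cocycle $\sigma\mapsto\sigma e-e$ has class $\langle Z,W\rangle_\gamma$, for a suitable universal sign of $\Ql(1)\to\cV$. This is because $\omega$ gives such a vector modulo $\Ql(1)$, and the connecting map is restriction to $W$ followed by the trace. See \cite{Hai,Sch}, and \cite[\S\S3--4]{Nak} for a detailed diagram chase in Betti cohomology, which applies here as well.
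\end{enumerate}

\subsection{A formula for the local height}\label{SecFormula}

A \emph{good alteration} of $S$ is a projective, surjective, generically finite morphism $f:T\to S$, with a compactification $T=Y\setminus D$ as in Lemma \ref{LemConcave}, such that $f^*\cH$ is unipotent along $D$.

Good alterations exist. Take a connected finite \'etale cover of $S$ which trivializes a lattice in $\cH$ modulo $\ell^2$, and apply de Jong's theorem \cite[Theorem 4.1]{dJ} to it. The local monodromy is pro-$\ell$, hence tame. It is quasi-unipotent by Grothendieck's theorem and trivial modulo $\ell^2$, hence unipotent. If $\operatorname{char}k=0$ or $\dim S\leqslant2$, resolution of singularities lets us take $T$ to be the finite \'etale cover itself.

Fix a good alteration. The height jumps of $(f^*\cE,f^*\cE')$ at the strata of $D$ glue to a function $\Phi$ on the rational points of $\Delta$. Let $\Gamma$ be the closure in $Y$ of the divisor $f^*\pi_*(Z\cdot W)$. Let $h_i\in\Ql$ be the local height along the arc given by $D_i$.

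\begin{proposition}\label{PropFormula}
Let $\gamma$ be an arc in $f^{-1}(U_{Z,W})$, and put $t=\trop(\gamma)$. Then
\[
\langle Z,W\rangle_{f\gamma}=\ord_\gamma\Gamma+\sum_ih_it_i+\Phi(t).
\]
\end{proposition}

\begin{proof}
The arc extends to $\Spec\cO_F\to Y$. This map lifts to $Y_x$, where $x$ is any closed point in the closure of its center. We use the notation of \S\ref{SecJump} at $x$. Let $Y_x^\circ\subset Y_x$ be the preimage of $f^{-1}(U_{Z,W})$.

First we construct a biextension on $Y_x\setminus D$. By (\ref{EqSolve}), we can write $\alpha_i=N_i\xi_i$ and $\beta_i=\eta_iN_i$. Then (\ref{EqCocycle}) gives
\[
\beta_i\alpha_j=\eta_iN_j\alpha_i=\beta_iN_j\xi_i=\beta_jN_i\xi_i=\beta_j\alpha_i.
\]
Hence the operators
\[
\begin{pmatrix}0&0&0\\ \alpha_i&N_i&0\\0&\beta_i&0\end{pmatrix}\qquad\text{on }\Ql e\oplus H\oplus\Ql
\]
commute. They define a lisse sheaf $\cV_0$ on $Y_x\setminus D$, with subsheaf $\cE'$ and quotient $\cE$. If $\xi$ solves (\ref{EqSolve}) for $t$, then in $\cV_0$ we have
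\[
N(t)(e-\xi)=-\beta(t)\xi=\mu(t).
\]

In bases adapted to the splittings, the representations of $\pi_1(Y_x^\circ)$ on $\cV$ and on $\cV_0$ differ only in the lower left entry. The difference is a class $\kappa\in H^1(Y_x^\circ,\Ql(1))$. The scheme $Y_x$ is regular and strictly local. So by Kummer theory, $\kappa$ is a combination of the equations of the prime divisors $G$ outside $Y_x^\circ$, with coefficients $\kappa_G\in\Ql$. By (H3),
\[
\langle Z,W\rangle_{f\gamma}=\mu(t)+\sum_G\kappa_G\ord_\gamma G
\]
for every arc in $Y_x^\circ$ which extends to $Y_x$.

Apply this to the arc given by $G$ itself. If $G=D_i$, we get $\kappa_G=h_i-\mu(\epsilon_i)$. Otherwise $t=0$, and (H1) gives $\kappa_G=\ord_G\Gamma$. Substituting these values proves the formula.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}

We call an embedding $\iota$ \emph{adapted} to $X/S$ if there is a good alteration on which the volume polynomials of all strata are $\iota$-positive. There are finitely many strata, so an adapted embedding exists by Theorem \ref{ThmPositive}. We prove the theorem for any adapted $\iota$, and fix a corresponding alteration $f:T\to S$.

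Let $\lambda:\Ql\to\R$ be $\re\iota$ or $\im\iota$. It is $\Q$-linear, and $\lambda(1)$ is $1$ or $0$.

\subsubsection*{Construction on the alteration}

Let $Z,W$ be generically disjoint. By Theorem \ref{ThmJump}, the function $\lambda(\sum h_it_i+\Phi(t))$ extends to a continuous homogeneous function $\varphi$ on $\Delta$. Put
\[
\tilde E_T=\lambda(1)\Gamma+\tilde D_\varphi.
\]
By Proposition \ref{PropFormula},
\begin{equation}\label{EqUpstairs}
\ord_\gamma\tilde E_T=\lambda\langle Z,W\rangle_{f\gamma}
\end{equation}
for all arcs in $f^{-1}(U_{Z,W})$.

\subsubsection*{Descent}

Choose a model adelic divisor $\tilde E_0$ on $S$ with underlying divisor $\lambda(1)\pi_*(Z\cdot W)$. The Green function $g$ of $\tilde E_T-f^*\tilde E_0$ is continuous on all of $T^{\an}$.

We claim that, for every arc $\gamma$ in $T$, the value $g(\gamma)$ depends only on $f\gamma$. Choose representatives $Z',W'$ such that $f\gamma$ lies in $U_{Z',W'}$, and let $h$ be as in (H2). By Lemma \ref{LemUnique}(b), the adelic divisor on $T$ attached to $Z',W'$ is $\tilde E_T+\lambda(1)f^*\dv(h)$. So (\ref{EqUpstairs}) for $Z',W'$ gives
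\[
g(\gamma)=\lambda\langle Z',W'\rangle_{f\gamma}-\ord_{f\gamma}\big(\tilde E_0+\lambda(1)\dv(h)\big),
\]
which proves the claim.

Apply Lemma \ref{LemUnique}(a) to each irreducible component of $T\times_ST$. It shows that the two pull-backs of $g$ to $(T\times_ST)^{\an}$ agree. Any two points in a fiber of $f^{\an}$ are the projections of one point of this space. Hence $g$ is constant on the fibers of $f^{\an}$. Since $f^{\an}$ is proper and surjective, $g$ descends to a continuous equivariant function on $S^{\an}$.

By Song's theorem, this function is an element of $\tDiv(S/k)_b$. Adding $\tilde E_0$, we get an adelic divisor $\tilde E^\lambda_{Z,W}$ on $S$ whose pull-back is $\tilde E_T$. Every arc in $S$ lifts to $T$ after a finite extension of its field. So (\ref{EqUpstairs}) gives
\begin{equation}\label{EqDownstairs}
\ord_\gamma\tilde E^\lambda_{Z,W}=\lambda\langle Z,W\rangle_\gamma
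\end{equation}
for all arcs in $U_{Z,W}$.

\subsubsection*{The pairing}

Define
\[
\tilde E_{Z,W}=\tilde E^{\re\iota}_{Z,W},\qquad\tilde L_{Z,W}=\cO(\tilde E_{Z,W}),\qquad\tilde B_{Z,W}=\tilde E^{\im\iota}_{Z,W}.
\]
By Lemma \ref{LemUnique}(b), formula (\ref{EqDownstairs}) on any dense open subset determines these divisors. Hence they are bilinear in $Z$ and $W$. By (H2), a change of representatives adds a principal divisor to $\tilde E_{Z,W}$ and does not change $\tilde B_{Z,W}$. So the pairing is well defined on Chow groups. This proves (1).

For (2), let $u:S'\to S$ be a morphism with $S'$ smooth. By de Jong's theorem, there is a good alteration $T'=Y'\setminus D'$ of $S'$ with a morphism $Y'\to Y$ which restricts to a lift $T'\to T$ of $u$. The datum at a point of $Y'$ is $(H;N(a_1),\dots,N(a_s))$. Here $H$ is the datum at its image in $Y$, and the $a_j$ are non-negative integral vectors whose sum has positive coordinates. Its volume polynomial is proportional to $P_H(\sum t'_ja_j)$. The coefficients of this polynomial are non-negative integral combinations of those of $P_H$, so it is $\iota$-positive. Thus $\iota$ is adapted to the family over $S'$.

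Now choose representatives such that $u(S')$ meets $U_{Z,W}$. Then $u^*\tilde E^\lambda_{Z,W}$ satisfies (\ref{EqDownstairs}) for the pulled back cycles on $u^{-1}(U_{Z,W})$. Uniqueness gives the compatibility with pull-back.

For (3), we may assume by (2) that $S=C$. The degree of an adelic divisor on $C$ is the sum of its orders at the points of the compactification. So (3) is the sum of the formulas (\ref{EqDownstairs}).

For (4), write $\tilde D_\varphi=\tilde D_{\varphi+c\chi}-\tilde D_{c\chi}$ with $c$ large. By Theorem \ref{ThmJump} and Lemma \ref{LemConcave}, $\cO(\tilde E_T)$ is integrable. Let $S^\circ$ be the open set over which $f$ is finite and flat. It does not depend on the cycles, and Lemma \ref{LemNorm} applies over it. If $\operatorname{char}k=0$ or $\dim S\leqslant2$, we start from a finite \'etale $f$, and then $S^\circ=S$. \qed

\medskip

Corollary \ref{CorGeneric} follows from (2) and (4). Spread $X_\eta$ out to a family over a smooth variety $S$. The closure of a homologically trivial cycle is homologically trivial on every fiber, because $R^{2p}\pi_*\Ql(p)$ is lisse. A rational equivalence on $X_\eta$ extends over a dense open subset of $S$.

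\subsection{Specialization}

Let $K$ be the function field of a smooth projective curve $B$ over $k$. Let $C$ be a smooth geometrically connected curve over $K$, with regular compactification $\bar C$. Let $h$ be a Weil height on $C(\bar K)$ attached to a $\Q$-divisor of degree one on $\bar C$. Let $X\to C$ be smooth and projective of relative dimension $n$. Let $Z,W$ be cycles of codimensions $p,q$ which are homologically trivial on the fibers.

The following is an analogue of Silverman's theorem \cite{Sil}. Its last assertion does not involve $\iota$.

\begin{corollary}\label{CorSpecial}
There is an embedding $\iota:\Ql\to\CC$ such that, for $s\in C(\bar K)$,
\[
\lim_{h(s)\to\infty}\frac{\iota\langle Z_s,W_s\rangle_{K(s)}}{[K(s):K]\,h(s)}=\iota\langle Z,W\rangle_{\bar K(C)}.
\]
In particular, if $\langle Z,W\rangle_{\bar K(C)}\neq0$, then the points $s$ at which $Z_s$ is torsion in the Chow group have bounded height.
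\end{corollary}

\begin{proof}
Spread $C$ out to a smooth surface $S$ over $k$, and take $Z,W$ generically disjoint. Put $\tilde E=\tilde E^\lambda_{Z,W}$. A point $s$ gives a curve mapping to $S$ with function field $K(s)$. Let $h_{\tilde E}(s)$ be the degree of $\cO(\tilde E)$ on this curve, divided by $[K(s):K]$. By Theorem \ref{ThmMain}(3),
\[
h_{\tilde E}(s)=\lambda\langle Z_s,W_s\rangle_{K(s)}/[K(s):K].
\]

Choose a boundary divisor $D$ and model divisors $E_j$, on normal models mapping to $B$, such that $-\varepsilon_jD\leqslant\tilde E-E_j\leqslant\varepsilon_jD$ with $\varepsilon_j\to0$. Then $|h_{\tilde E}-h_{E_j}|\leqslant\varepsilon_jh_D$. The functions $h_{E_j}$ and $h_D$ are Weil heights on a curve, so their ratios to $h$ tend to the degrees of $E_j$ and $D$ on $\bar C$. Hence $h_{\tilde E}/h$ tends to
\[
\sum_{c\in\bar C}[K(c):K]\ord_c\tilde E.
\]
The ramification indices of the places of $\bar K(C)$ above $c$ add up to $[K(c):K]$. So by (\ref{EqDownstairs}), this sum is $\lambda\langle Z,W\rangle_{\bar K(C)}$. Taking $\lambda=\re\iota$ and $\lambda=\im\iota$ gives the limit. The last assertion follows, since a torsion cycle has height zero and $\iota$ is injective.
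\end{proof}

\end{document}
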